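\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\title[Instability of gray solitons pinned by a moving impurity]{A short proof of the instability of gray solitons pinned by a moving impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gross-Pitaevskii equation, external potential, gray solitons, spectral stability}
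\subjclass{Primary: 35Q55, 35B35. Secondary: 35B32, 37K45.}

\begin{document}

\begin{abstract}
We consider the one-dimensional Gross-Pitaevskii equation with a weak localized potential that travels at a non-zero subsonic speed. By expanding an Evans function, Antonelli and Caliaro proved that the steady flows bifurcating from a gray soliton at a maximum of the effective potential are spectrally unstable, and they found the unstable eigenvalue to leading order. We give a short and self-contained proof. When the integrated density is used as an unknown, the eigenvalue problem becomes a regular perturbation of a triangular system. It then reduces to a scalar equation, whose leading terms are given by the balance of momentum. One more identity yields the next term, and shows that the flows bifurcating at minima are unstable as well. The expansion of the Evans function is recovered as a by-product.
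\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Gross-Pitaevskii equation
\begin{equation}
\tag{GP-V}
i\partial_t u-\frac12\partial_x^2u+iv\partial_xu-(1-|u|^2)u+\eps V(x)u=0,\qquad x\in\R,
\label{GP}
\end{equation}
with $|u|\to1$ as $|x|\to\infty$. It models a Bose-Einstein condensate crossed by an impurity of strength $\eps\in\R$ and constant velocity, in the frame of the impurity. The potential $V$ is real, smooth and exponentially decaying. Time-independent solutions represent flows that exert no drag on the impurity, and this is the reason for the interest in their stability \cite{hakim,pavloff}.

Throughout, $v\in(-1,1)\setminus\{0\}$ is fixed and $k:=\sqrt{1-v^2}$. For $\eps=0$ the equation is solved by the \textit{gray soliton}
\[
\phi_{0,v}(x)=k\tanh(kx)+iv,
\]
which is orbitally stable \cite{lin}. For $\eps\neq0$, steady flows were studied formally and numerically by Hakim \cite{hakim}, and were constructed by variational methods by Mari\c{s} \cite{maris} and in \cite{arcoya}. Pelinovsky and Kevrekidis \cite{PK} analyzed the persistence and the instability of the black soliton, which corresponds to $v=0$. For $v\neq0$, the instability of the flows that bifurcate from $\phi_{0,v}$ was established by Antonelli and Caliaro \cite{AC}. Our purpose is to give a simpler proof of their result. We first state the existence of these flows, and then their instability.

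\subsection{\texorpdfstring{Existence of the family $\phi_\eps$}{Existence of the family}}
We use the terminology of \cite{AC}.

\begin{definition}
A \textit{gray mode} is a time-independent solution $\rho e^{i\theta}$ of \eqref{GP}, with $\rho>0$ and $\theta$ smooth and real, such that $\rho\to1$ and $\theta\to\theta_\pm\in\R$ exponentially fast as $x\to\pm\infty$.
\end{definition}

The position of the soliton is selected by the \textit{effective potential}
\[
M(s):=\int_\R V(x)\bigl[1-|\phi_{0,v}(x-s)|^2\bigr]dx .
\]
In the whole paper, $s_0$ is a point with $M'(s_0)=0$ and $M''(s_0)\neq0$.

\begin{proposition}\label{prop:existence}
There are $\eps_0,\delta>0$ and gray modes $\phi_\eps$, $|\eps|<\eps_0$, such that $\phi_0=\phi_{0,v}(\cdot-s_0)$ and the map $\eps\mapsto\phi_\eps\in L^\infty(\R)$ is smooth. For $0<|\eps|<\eps_0$, every gray mode $u$ with $\bigl\||u|-|\phi_0|\bigr\|_{L^\infty}<\delta$ equals $\phi_\eps$ up to a constant phase.
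\end{proposition}

This is \cite[Proposition 1.1]{AC}, where $\phi_\eps$ is written $\phi_{\eps,v}(\cdot-s_\eps)$.

\subsection{\texorpdfstring{Linear instability of the family $\phi_\eps$}{Linear instability of the family}}
Let $\mathcal L_\eps$ be the linearization of \eqref{GP} at $\phi_\eps$, with domain $H^2(\R,\C^2)$; see \eqref{eq:eig}. The gray mode is \textit{spectrally unstable} if $\mathcal L_\eps$ has an eigenvalue with positive real part. The difficulty is that the relevant eigenvalues emerge from $\lambda=0$, which lies in the essential spectrum. They depend on the renormalized momentum of the soliton $\phi_{0}=\rho_0e^{i\theta_0}$,
\[
P_r(v):=\int_\R(1-\rho_0^2)\,\theta_0'\,dx,\qquad\text{for which}\qquad P_r'(v)=4\sqrt{1-v^2}.
\]

\begin{proposition}\label{prop:main}
There is a smooth function $\mu(\lambda,\eps)$ on a neighborhood of the origin in $\C\times\R$, holomorphic in $\lambda$ and real for real $\lambda$, with the following properties.
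\begin{enumerate}
\item[(a)] If $\mu(\lambda,\eps)=0$ and $\Re\lambda>0$, then $\lambda$ is an eigenvalue of $\mathcal L_\eps$.
\item[(b)] With $\beta:=2(1+v^2)/(1-v^2)$,
\begin{equation}\label{eq:mu}
\mu(\lambda,\eps)=P_r'(v)\lambda^2+M''(s_0)\eps+\beta\lambda^3+O(|\lambda|^4+\eps^2).
\end{equation}
\item[(c)] The Evans function of \cite{AC} satisfies $E(\lambda,\eps)=-2\lambda\,\mu(\lambda,\eps)\bigl(1+O(|\lambda|+|\eps|)\bigr)$. Hence
\[
E(\lambda,\eps)=-2P_r'(v)\lambda^3-2M''(s_0)\eps\lambda+O\bigl(|\lambda|^4+|\lambda|^2|\eps|+|\lambda|\eps^2\bigr).
\]
\end{enumerate}
\end{proposition}

Parts (a) and (b) lead to the instability result.

\begin{corollary}\label{cor:main}
For all small $\eps\neq0$, the gray mode $\phi_\eps$ is spectrally unstable. The operator $\mathcal L_\eps$ has a pair of eigenvalues $\pm\lambda$ with $\Re\lambda>0$ and
\begin{equation}\label{eq:lambda2}
\lambda^2=-\frac{M''(s_0)}{P_r'(v)}\,\eps+O(|\eps|^{3/2}).
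\end{equation}
More precisely,
\begin{equation}\label{eq:lambda}
\lambda=\sqrt{-\frac{M''(s_0)}{P_r'(v)}\,\eps}+\frac{1+v^2}{16(1-v^2)^2}\,M''(s_0)\,\eps+O(|\eps|^{3/2}).
\end{equation}
If $\eps M''(s_0)<0$, then $\lambda$ is real. If $\eps M''(s_0)>0$, then $\pm\lambda,\pm\overline\lambda$ are four distinct eigenvalues.
\end{corollary}

The expansion of $E$, formula \eqref{eq:lambda2} and the instability for $\eps M''(s_0)<0$ are \cite[Proposition 1.2 and Corollary 1.3]{AC}. The question of stability for $\eps M''(s_0)>0$ is left open there. In that case we need the cubic term in \eqref{eq:mu} even for \eqref{eq:lambda2}, since a zero of the continued Evans function need not be an eigenvalue. Setting $v=0$ in \eqref{eq:lambda} gives the roots of the characteristic equation in \cite[Theorem 4.11]{PK}. We do not discuss the formal application to a delta potential made in \cite{AC}.

\subsection{The method}
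The proof in \cite{AC} follows Kapitula and Rubin \cite{KR}. It continues the Evans function into the essential spectrum \cite{GZ,KS}, after a monodromy argument for the spatial eigenvalues. It then computes the third derivative of a $4\times4$ determinant. This requires a fundamental system and adjoint solutions at $\lambda=0$, first and second variations of the Jost solutions, and the first correction of the profile.

We need none of these steps. In terms of the amplitude, the phase and the integrated density, the eigenvalue problem is triangular at $\lambda=0$, and its two sound waves stay linearly independent there. We add a forcing term with an unknown size $\mu$, and solve the resulting system by perturbing an invertible operator. Multiplying one equation by $\rho'$ then gives the first two terms of \eqref{eq:mu}, which suffice when $\eps M''(s_0)<0$. A Wronskian identity gives the third term. The only general results used are the implicit function theorem, the invariance of the Fredholm index under compact perturbations, and Rouch\'e's theorem. Jost solutions appear only in the Appendix, because the statement (c) refers to them.

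The ingredients have precedents. Hydrodynamical variables are used for the stability of gray solitons in \cite{lin,chiron}, and for the existence of gray modes in \cite{hakim,maris,AC}. Section \ref{sec:existence} is a variant of the Lyapunov-Schmidt argument of \cite{PK,AC}, and uses the drag identity found in those papers. Integrated, or balanced flux, variables are standard for viscous shocks; see \cite{BHLZ}. Splitting a solution into a localized part and explicit tails, in order to follow eigenvalues near the essential spectrum, is an idea of Pogan and Scheel \cite{PS}. That $P_r'(v)$ arises by differentiating the profile in $v$ is classical \cite{PW,zumbrun}. The oscillatory instability at minima of $M$ was found for $v=0$ in \cite{PK}.

\section{Existence of gray modes}\label{sec:existence}
For $u=\rho e^{i\theta}$ with $\rho>0$, equation \eqref{GP} is equivalent to
\begin{equation}\label{eq:madelung}
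\begin{aligned}
\partial_t(\rho^2)&=\partial_x\bigl(\rho^2(\partial_x\theta-v)\bigr),\\
2\rho\,\partial_t\theta&=-\partial_x^2\rho+\rho(\partial_x\theta-v)^2-v^2\rho+2(\rho^3-\rho)+2\eps V\rho .
\end{aligned}
\end{equation}
For a gray mode $\rho^2(\theta'-v)$ is constant, and the constant is $-v$ because $\theta$ has finite limits. Gray modes are therefore given by
\begin{equation}\label{eq:profile}
\theta'=v(1-\rho^{-2}),\qquad -\rho''+f(\rho)+2\eps V\rho=0,\qquad f(\rho):=v^2(\rho^{-3}-\rho)+2(\rho^3-\rho).
\end{equation}
Note that $f(1)=0$ and $f'(1)=4k^2$. We write $\phi_{0,v}(\cdot-s_0)=\rho_0e^{i\theta_0}$ and $L_0:=-\partial_x^2+f'(\rho_0)$. Then $\rho_0\geq|v|$ and $L_0\rho_0'=0$.

Let $X^j_\eta$ be the Banach space of $C^j$ functions whose derivatives of order $0,\dots,j$ are $O(e^{-\eta|x|})$, and let $X_\eta:=X^0_\eta$. We fix $b\in(0,k)$ with $V\in X_{2b}$, and a real function $\chi\in C_c^\infty(\R)$ with $\int\chi\rho_0'=1$. Integrals without limits are over $\R$. The next lemma holds with real or complex scalars, and serves both for existence and for instability.

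\begin{lemma}\label{lem:border}
For $0\leq\eta<2k$, the map $(r,\mu)\mapsto\bigl(L_0r+\mu\chi,\ \int\chi r\bigr)$ is an isomorphism from $X^2_\eta\times\C$ onto $X_\eta\times\C$.
\end{lemma}

\begin{proof}
The operator $-\partial_x^2+4k^2:X_\eta^2\to X_\eta$ is inverted by convolution with $e^{-2k|x|}/(4k)$. Multiplication by $f'(\rho_0)-4k^2$, which vanishes at infinity, is compact between these spaces by the Arzel\`a-Ascoli theorem. So the map is Fredholm of index zero. Let $(r,\mu)$ be in its kernel. Integrating $L_0r+\mu\chi=0$ against $\rho_0'$ gives $\mu=0$. The Wronskian of $r$ and $\rho_0'$ is then constant and vanishes at infinity, so $r$ is a multiple of $\rho_0'$. Since $\int\chi r=0$, we get $r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
For $(s,\eps)$ near $(s_0,0)$, consider the system
\begin{equation}\label{eq:forced-profile}
-\rho''+f(\rho)+2\eps V\rho+\nu\chi=0,\qquad \int\chi\rho=\int\chi\,|\phi_{0,v}(\cdot-s)| .
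\end{equation}
By Lemma \ref{lem:border} and the implicit function theorem, it has a unique solution $(\rho,\nu)$ near $(\rho_0,0)$ in $(1+X^2_{2b})\times\R$, which is smooth in $(s,\eps)$. For $\eps=0$ this solution is $(|\phi_{0,v}(\cdot-s)|,0)$. Integrating the first equation against $\rho'$, we find
\[
\nu\int\chi\rho'=-\eps\,d(s,\eps),\qquad d(s,\eps):=\int V(\rho^2)'.
\]
Here $\int\chi\rho'$ is close to $1$, so for $\eps\neq0$ we have $\nu=0$ if and only if $d=0$. Since $d(s,0)=M'(s)$, the zeros of $d$ near $(s_0,0)$ form a smooth curve $s=s_\eps$. Along it we obtain solutions $\rho_\eps$ of \eqref{eq:profile}, and $\eps\mapsto\rho_\eps-1\in X_{2b}^2$ is smooth. Define $\theta_\eps$ by \eqref{eq:profile} and $\theta_\eps(s_0)=\theta_0(s_0)$. Then $\phi_\eps:=\rho_\eps e^{i\theta_\eps}$ is the desired family.

The implicit function theorem applies to \eqref{eq:forced-profile} also in the larger space $1+X_0^2$, where by uniqueness it produces the same solutions. Let $u$ be a gray mode with $\||u|-\rho_0\|_{L^\infty}$ and $\eps\neq0$ small. By \eqref{eq:profile}, $|u|$ is close to $\rho_0$ in $X_0^2$. The last integral in \eqref{eq:forced-profile} has $s$-derivative $-1$ at $s_0$, so $(|u|,0)$ solves \eqref{eq:forced-profile} for some $s$ near $s_0$. Hence $d(s,\eps)=0$, that is, $s=s_\eps$ and $|u|=\rho_\eps$.
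\end{proof}

\section{Linear stability analysis}\label{sec:linear}
From now on we write $\rho,\theta$ for $\rho_\eps,\theta_\eps$, and $L:=-\partial_x^2+f'(\rho)+2\eps V$.

\subsection{Linearization of the equations}
Let $\Phi=(\Re\phi_\eps,\Im\phi_\eps)^T$. In terms of the real and imaginary parts $Z$ of the perturbation, the eigenvalue problem for $\mathcal L_\eps:=J^{-1}\mathcal H$ is
\begin{equation}\label{eq:eig}
\mathcal HZ=\lambda JZ,\qquad
\mathcal H:=\frac12\partial_x^2-vJ\partial_x+(1-\rho^2-\eps V)-2\Phi\Phi^T,\qquad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We recall the usual Hamiltonian symmetry.

\begin{lemma}\label{lem:symmetry}
If $\lambda$ is an eigenvalue of $\mathcal L_\eps$ with $\Re\lambda\neq0$, then so are $\overline\lambda$, $-\lambda$ and $-\overline\lambda$.
\end{lemma}

\begin{proof}
After conjugation by the rotation $e^{\theta J}$, the operator $\mathcal H-\lambda J:H^2\to L^2$ is a compact perturbation of $\frac12\partial_x^2-vJ\partial_x-\operatorname{diag}(2,0)-\lambda J$. The latter is invertible, because its symbol has determinant $\xi^2+\xi^4/4+(\lambda+iv\xi)^2\neq0$ for $\xi\in\R$. So $\mathcal H-\lambda J$ has index zero, and its adjoint $\mathcal H+\overline\lambda J$ has a non-trivial kernel. The rest follows by complex conjugation.
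\end{proof}

We now set $Z=e^{\theta J}(r,\rho\vartheta)^T$, so that $r$ and $\vartheta$ are the variations of $\rho$ and $\theta$. Then \eqref{eq:eig} becomes the linearization of \eqref{eq:madelung}. Since $\theta'-v=-v\rho^{-2}$, this reads
\[
2\lambda\rho r=j',\qquad 2\lambda\rho\vartheta=Lr-2v\rho^{-3}j,\qquad\text{where}\quad j:=\rho^2\vartheta'-2v\rho^{-1}r .
\]
The key step is to write the flux as $j=\lambda m$. We obtain
\begin{equation}\label{eq:system}
Lr=2\lambda(\rho\vartheta+v\rho^{-3}m),\qquad
\vartheta'=2v\rho^{-3}r+\lambda\rho^{-2}m,\qquad
m'=2\rho r .
\end{equation}
Thus $m$ is a primitive of the variation of the density. Every solution of \eqref{eq:system} gives a solution of \eqref{eq:eig}.

\subsection{Sound waves}
At both ends, \eqref{eq:system} tends to the system with $\rho=1$ and $V=0$. Let $c(\gamma):=\sqrt{1-\gamma^2/4}$ for $\gamma$ near $0$. Since $|v|<1$, each of the two maps
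\[
\gamma\mapsto\lambda=-\gamma\bigl(v\pm c(\gamma)\bigr)
\]
has an odd holomorphic inverse $\gamma_\pm(\lambda)=\mp\lambda/(1\pm v)+O(\lambda^3)$ near $0$. With $c_\pm:=c(\gamma_\pm)$, substitution shows that the limit system is solved by
\[
(r,\vartheta,m)=W_\pm:=e^{\gamma_\pm x}\bigl(\mp\tfrac12\gamma_\pm,\ c_\pm,\ \mp1\bigr).
\]
We restrict $\lambda$ to a small disk centered at $0$ on which $|\gamma_\pm|<b/2$. If $\gamma_\pm$ is imaginary, then so is $\lambda$. Hence $\Re\gamma_\pm$ has constant sign on the right half of the disk, and
\begin{equation}\label{eq:decay}
W_\pm\ \text{decays exponentially as}\ x\to\pm\infty\quad\text{if}\quad\Re\lambda>0 .
\end{equation}

\subsection{Reduction to a scalar equation}
Fix smooth functions $\zeta_\pm$ equal to $1$ for $\pm x\geq1$ and to $0$ for $\pm x\leq0$. We look for
\begin{equation}\label{eq:ansatz}
U=(r,\vartheta,m)=z+a_+\zeta_+W_++a_-\zeta_-W_-,\qquad z\in X_b^2\times X_b^1\times X_b^1,\quad a_\pm\in\C,
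\end{equation}
and for $\mu\in\C$, solving the forced system
\begin{equation}\label{eq:forced}
\begin{aligned}
Lr+\mu\chi-2\lambda(\rho\vartheta+v\rho^{-3}m)&=0, &\qquad m'-2\rho r&=0,\\
\vartheta'-2v\rho^{-3}r-\lambda\rho^{-2}m&=0, &\qquad \textstyle\int\chi r&=1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:reduction}
For small $(\lambda,\eps)$, problem \eqref{eq:ansatz}--\eqref{eq:forced} has a unique solution $(z,a_+,a_-,\mu)$. It is smooth in $(\lambda,\eps)$, holomorphic in $\lambda$, and real for real $\lambda$.
\end{lemma}

\begin{proof}
The left-hand sides of \eqref{eq:forced} define a linear operator $\mathcal T(\lambda,\eps)$ acting on $(z,a_+,a_-,\mu)$. The waves $W_\pm$ solve the limit system, so they contribute only terms containing $\zeta_\pm'$, $\zeta_\pm''$ or a coefficient in $X_{2b}$. They are also holomorphic in $\lambda$ with values in $X^2_{-b}$. Hence $\mathcal T$ is a bounded operator into $(X_b)^3\times\C$, smooth in $(\lambda,\eps)$, holomorphic in $\lambda$, and real for real $\lambda$. It suffices to show that $\mathcal T(0,0)$ is bijective.

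At $\lambda=0$ we have $W_\pm=(0,1,\mp1)$. So \eqref{eq:ansatz} says exactly that $r\in X_b^2$, that $\vartheta',m'\in X_b$, and that
\begin{equation}\label{eq:outgoing}
m(+\infty)=-\vartheta(+\infty),\qquad m(-\infty)=\vartheta(-\infty).
\end{equation}
Take any right-hand side. The first equation and the integral condition involve only $(r,\mu)$, and determine this pair by Lemma \ref{lem:border}. The other two equations then give $\vartheta'$ and $m'$. Finally, \eqref{eq:outgoing} fixes the sum and the difference of the two constants of integration.
\end{proof}

This defines the function $\mu(\lambda,\eps)$.

\begin{proof}[Proof of Proposition \ref{prop:main}(a)]
If $\mu=0$, then $U$ solves \eqref{eq:system}, and $r\not\equiv0$ since $\int\chi r=1$. If also $\Re\lambda>0$, then $r,\vartheta\in H^2(\R)$ by \eqref{eq:decay} and \eqref{eq:system}. So $Z=e^{\theta J}(r,\rho\vartheta)^T$ is an eigenfunction.
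\end{proof}

\section{The unperturbed problem}\label{sec:unperturbed}
Here we compute the solution of Lemma \ref{lem:reduction} to first order in $\lambda$ at $\eps=0$. With $\tau:=\Re\phi_0$ we have $1-\rho_0^2=\tau'$ and $\theta_0'=-v\tau'/(\tau^2+v^2)$. Hence
\[
\int(\rho_0^2-1)=-2k,\qquad\int\theta_0'=-2\arctan\frac kv,\qquad P_r(v)=2vk-2\arctan\frac kv .
\]
The derivatives of these three quantities with respect to $v$ are $2v/k$, $2/k$ and $4k$. Below, $\partial_v$ is taken at fixed $s_0$, and a dot denotes $\partial_\lambda$ at $(\lambda,\eps)=(0,0)$.

\begin{lemma}\label{lem:origin}
At $(\lambda,\eps)=(0,0)$ we have $U=(\rho_0',\ \theta_0',\ \rho_0^2-1)$ and $a_\pm=\mu=0$. Moreover, with $\partial_*:=\partial_v+\sigma\partial_x$ and $\sigma:=-\int\chi\,\partial_v\rho_0$,
\[
\dot r=\partial_*\rho_0,\qquad\dot\vartheta'=\partial_*\theta_0',\qquad\dot m'=\partial_*(\rho_0^2),\qquad\dot a_\pm=\frac{\pm1-v}{k}.
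\]
\end{lemma}

\begin{proof}
The stated values solve \eqref{eq:forced}, as one sees by differentiating \eqref{eq:profile} in $x$. Since $a_\pm(0,0)=0$, we have $\dot U=\dot z+\sum_\pm\dot a_\pm\zeta_\pm(0,1,\mp1)$. In particular $\dot r\in X_b^2$. Differentiating \eqref{eq:forced} in $\lambda$ gives
\[
L_0\dot r+\dot\mu\chi=2\rho_0\theta_0'+2v\rho_0^{-3}(\rho_0^2-1)=2v(\rho_0-\rho_0^{-3}),\qquad\int\chi\dot r=0 .
\]
Differentiating \eqref{eq:profile} in $v$ shows that $(\partial_*\rho_0,0)$ solves the same problem. By Lemma \ref{lem:border}, $\dot r=\partial_*\rho_0$. The other two equations in \eqref{eq:forced} now give
\[
\dot\vartheta'=2v\rho_0^{-3}\dot r+1-\rho_0^{-2}=\partial_*\theta_0',\qquad\dot m'=2\rho_0\dot r=\partial_*(\rho_0^2).
\]
Integrating them over $\R$, we get $\dot a_+-\dot a_-=2/k$ and $-\dot a_+-\dot a_-=2v/k$.
\end{proof}

\section{The perturbed case}\label{sec:perturbed}
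We expand $\mu$ by means of two exact identities.

\subsection{The balance of momentum}
The first identity is Newton's law for the soliton: $p$ below is the variation of the momentum, and $-\eps q$ is the variation of the force.

\begin{lemma}\label{lem:momentum}
We have
\begin{equation}\label{eq:momentum}
\mu\int\chi\rho'=\lambda p+\eps q,\qquad p:=\int\bigl[(1-\rho^2)\vartheta'-2\rho\theta'r\bigr],\qquad q:=-2\int V(\rho r)' .
\end{equation}
Consequently,
\begin{equation}\label{eq:leading}
\mu(\lambda,\eps)=P_r'(v)\lambda^2+M''(s_0)\eps+O(|\lambda|^3+|\lambda\eps|+\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:profile},
\[
\rho'Lr=\bigl(f(\rho)r-\rho'r'\bigr)'+2\eps V(\rho r)',\qquad
2\rho'(\rho\vartheta+v\rho^{-3}m)=(\rho^2-1)'\vartheta+\theta''m .
\]
Multiply the first equation of \eqref{eq:forced} by $\rho'$, integrate by parts and use $m'=2\rho r$. This gives \eqref{eq:momentum}. There are no boundary terms, and $p,q$ are smooth in $(\lambda,\eps)$, because $f(\rho)$, $\rho-1$, $\rho'$, $\theta'$ and $V$ lie in $X_{2b}$, while $U$ is smooth with values in $X^1_{-b}$. By Lemma \ref{lem:origin},
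\begin{gather*}
p(0,0)=\int\partial_x\bigl[(1-\rho_0^2)\theta_0'\bigr]=0,\qquad
\dot p=\int\partial_*\bigl[(1-\rho_0^2)\theta_0'\bigr]=P_r'(v),\\
q(0,0)=-\int V(\rho_0^2)''=M''(s_0).
\end{gather*}
Since $\int\chi\rho'=1+O(\eps)$, we obtain \eqref{eq:leading}.
\end{proof}

\begin{remark}
The instability theorem of \cite{AC} follows at this point. Let $\eps M''(s_0)<0$ and $\lambda_0:=(-M''(s_0)\eps/P_r'(v))^{1/2}>0$. By \eqref{eq:leading}, for $K$ large and $\eps$ small, the real function $\mu(\cdot,\eps)$ changes sign between $\lambda_0-K|\eps|$ and $\lambda_0+K|\eps|$. By Proposition \ref{prop:main}(a), a zero in this interval is a positive eigenvalue, and it satisfies \eqref{eq:lambda2}.
\end{remark}

\subsection{The emitted sound}
The second identity expresses the odd part of $\mu$ through the amplitudes $a_\pm$. A tilde denotes evaluation at $(-\lambda,\eps)$.

\begin{lemma}\label{lem:sound}
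We have $\mu-\tilde\mu=-\sum_\pm a_\pm\tilde a_\pm\bigl(2\lambda c_\pm\pm\tfrac12\gamma_\pm^3\bigr)$.
\end{lemma}

\begin{proof}
Let $\Omega:=r'\tilde r-r\tilde r'+\lambda(m\tilde\vartheta+\tilde m\vartheta)$. By \eqref{eq:forced},
\[
(m\tilde\vartheta+\tilde m\vartheta)'=2\tilde r(\rho\vartheta+v\rho^{-3}m)+2r(\rho\tilde\vartheta+v\rho^{-3}\tilde m),
\]
and $r''\tilde r-r\tilde r''$ equals $\chi(\mu\tilde r-\tilde\mu r)$ minus $\lambda$ times this expression. Thus $\Omega'=\chi(\mu\tilde r-\tilde\mu r)$, and $\Omega(+\infty)-\Omega(-\infty)=\mu-\tilde\mu$. Only the waves $W_\pm$ contribute to the limits of $\Omega$. Since $\tilde\gamma_\pm=-\gamma_\pm$ and $\tilde c_\pm=c_\pm$, the exponentials cancel, and $\Omega(\pm\infty)=a_\pm\tilde a_\pm(\mp2\lambda c_\pm-\frac12\gamma_\pm^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(b)]
By \eqref{eq:leading} and Taylor's formula,
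\[
\tfrac12(\mu+\tilde\mu)=P_r'(v)\lambda^2+M''(s_0)\eps+O(|\lambda|^4+\eps^2).
\]
By Lemma \ref{lem:origin}, $a_\pm=\dot a_\pm\lambda+O(|\lambda|^2+|\eps|)$ and $\dot a_+^2+\dot a_-^2=\beta$. Therefore Lemma \ref{lem:sound} gives $\frac12(\mu-\tilde\mu)=\beta\lambda^3+O(|\lambda|^4+\eps^2)$. Adding the two expansions yields \eqref{eq:mu}.
\end{proof}

\subsection{The unstable eigenvalue}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\lambda_0$ be the square root in \eqref{eq:lambda}, chosen positive if it is real, and let
\[
\lambda_1:=\lambda_0-\frac{\beta\lambda_0^2}{2P_r'(v)}=\lambda_0+\frac{1+v^2}{16k^4}\,M''(s_0)\,\eps .
\]
By \eqref{eq:mu}, uniformly for $|\lambda-\lambda_1|\leq|\eps|$,
\[
\mu(\lambda,\eps)=2P_r'(v)\lambda_0(\lambda-\lambda_1)+O(\eps^2).
\]
Take $K$ large and then $\eps$ small. Since $|\lambda_0|$ is a constant multiple of $|\eps|^{1/2}$, Rouch\'e's theorem gives exactly one zero $\lambda$ of $\mu(\cdot,\eps)$ in the disk $|\lambda-\lambda_1|<K|\eps|^{3/2}$. It satisfies \eqref{eq:lambda}, and hence \eqref{eq:lambda2}.

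If $\eps M''(s_0)<0$, the disk is centered on the positive real axis. Since $\overline\lambda$ is also a zero, $\lambda$ is real and positive. If $\eps M''(s_0)>0$, then $\lambda_0$ is imaginary, so $\Im\lambda\neq0$, and $\Re\lambda>0$ by \eqref{eq:lambda}. In both cases we conclude by Proposition \ref{prop:main}(a) and Lemma \ref{lem:symmetry}.
\end{proof}

\appendix
\section{\texorpdfstring{Proof of Proposition \ref{prop:main}(c)}{The Evans function}}
This appendix is not used in the proof of Corollary \ref{cor:main}. In \cite{AC}, problem \eqref{eq:eig} is written as a first order system for $(Z,Z')$, and
\[
E:=\det(Y_s^-,Y_f^-,Y_s^+,Y_f^+).
\]
As $x\to\pm\infty$, the solutions $Y_s^\pm$ and $Y_f^\pm$ behave like $e^{\gamma x}$ times an eigenvector of the limit matrix, with $\gamma=\gamma_\pm(\lambda)$ and with $\gamma$ near $\mp2k$, respectively. They are normalized so that at $(\lambda,\eps)=(0,0)$ they correspond to $Z=J\Phi$ and to $Z=\Phi'$. Adding a multiple of $Y_f^\pm$ to $Y_s^\pm$ does not change $E$. Changing the smooth normalization of the eigenvectors away from the origin multiplies $E$ by $1+O(|\lambda|+|\eps|)$, and does not affect the statement.

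Write \eqref{eq:system} as $Y'=AY$ for $Y=(r,\vartheta,r',m)^T$. The matrix $A$ is traceless, and $A-A_\infty(\lambda)\in X_{2b}$ for a constant matrix $A_\infty(\lambda)$. The eigenvalues of $A_\infty(\lambda)$ are $\gamma_\pm(\lambda)$, with eigenvectors given by $W_\pm$, and two simple eigenvalues near $\mp2k$. We thus have four holomorphic eigenpairs, whose eigenvectors form a basis for small $\lambda$. The following lemma is standard \cite{GZ,KS}; we include its proof.

\begin{lemma}\label{lem:jost}
Let $(\gamma,w)$ be one of these eigenpairs. For small $(\lambda,\eps)$, the system $Y'=AY$ has a solution $e^{\gamma x}(w+y)$ with $y=O(e^{-b|x|})$ as $x\to+\infty$, smooth in $(\lambda,\eps)$ and holomorphic in $\lambda$. The same holds at $-\infty$.
\end{lemma}

\begin{proof}
With $B:=A_\infty(0)-\gamma(0)$, the equation for $y$ is
\[
y'-By=(A-\gamma-B)y+(A-A_\infty)w .
\]
The matrix $B$ is diagonalizable, with spectrum in $2k\mathbf Z$. If $\Pi$ is the spectral projection for its negative eigenvalues, then
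\[
h\mapsto\int_T^xe^{B(x-t)}\Pi h(t)\,dt-\int_x^\infty e^{B(x-t)}(1-\Pi)h(t)\,dt
\]
is a right inverse of $\partial_x-B$ on $X_b([T,\infty))$, bounded uniformly in $T\geq0$. For $T$ large and $(\lambda,\eps)$ small, $A-\gamma-B$ is uniformly small on $[T,\infty)$, and a Neumann series gives $y$.
\end{proof}

Let $S^\pm$ and $F^\pm$ be the solutions so obtained at $\pm\infty$ for $\gamma_\pm$ and for the eigenvalue near $\mp2k$. At each end the four solutions of Lemma \ref{lem:jost} form a basis. Since $|\gamma_\pm|<b/2$, it follows that
\begin{equation}\label{eq:fast}
\text{a solution which is }O(e^{-b|x|/2})\text{ as }x\to\pm\infty\text{ is a multiple of }F^\pm .
\end{equation}
At $(\lambda,\eps)=(0,0)$ we have $S^\pm=(0,1,0,\mp1)^T$, because $A-A_\infty$ annihilates these vectors. By \eqref{eq:fast} we can normalize $F^\pm$ so that $F^\pm=(\rho_0',\theta_0',\rho_0'',\rho_0^2-1)^T$ there. These solutions correspond to $Z=J\Phi$ and $Z=\Phi'$, as required.

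The map $Y\mapsto(r,\vartheta,r',\vartheta')$ has determinant $\lambda\rho^{-2}$ by \eqref{eq:system}, and the map $(r,\vartheta,r',\vartheta')\mapsto(Z,Z')$ has determinant $\rho^2$. Both have limits as $x\to\pm\infty$. So their composition takes $S^\pm,F^\pm$ to $Y_s^\pm,Y_f^\pm$, and
\[
E=\lambda D,\qquad D:=\det(S^-,F^-,S^+,F^+).
\]

Now let $Y$ be the solution of Lemma \ref{lem:reduction}. It satisfies $Y'=AY+\mu\chi\,\mathbf e_3$, where $\mathbf e_3=(0,0,1,0)^T$. By \eqref{eq:ansatz} and \eqref{eq:fast}, $Y=a_\pm S^\pm+n_\pm F^\pm$ for large $\pm x$, with smooth coefficients $n_\pm$ and $n_\pm(0,0)=1$. Hence $\det(S^-,F^-,S^+,Y)$ equals $0$ near $-\infty$ and $n_+D$ near $+\infty$. Integrating its derivative, and using that $A$ is traceless, we get
\[
n_+D=\mu\int\chi\,\det(S^-,F^-,S^+,\mathbf e_3).
\]
At $(\lambda,\eps)=(0,0)$ the last determinant is $-2\rho_0'$, so the integral equals $-2$. We conclude that $E=-2\lambda\mu\,(1+O(|\lambda|+|\eps|))$. Together with \eqref{eq:leading}, this gives the expansion of $E$. \qed

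\end{document}
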